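# Testing nonlocality with passive time-bin qubit analyzers of exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a time-bin qubit can be measured with static linear optics and time-resolving detectors when the optical paths differ by at most $D$ time-bin separations. The universal analyzer of Bussières *et al.* has $D=1$ and is inconclusive half of the time. For a basis at polar angle $0<2\theta<\pi/2$ on the Bloch sphere, we prove that the smallest inconclusive fraction of an error-free analyzer is $\tan^D\theta$, up to factors independent of $D$. On the equator it is exactly $1/(D+1)$. For a time-bin Bell pair, the largest Clauser-Horne-Shimony-Holt value without postselection is $2\sqrt2-\Theta(\tan^D(3\pi/16))$, and two detectors per party attain this rate. With the customary equatorial bases, the distance to $2\sqrt2$ decreases only as $1/D^2$.

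---

Measurements on entangled particles can violate the inequalities that every local model obeys [1,2]. Time-bin qubits [3] are a natural way to carry such correlations through optical fiber. Bussières *et al.* [4] built a Universal Time-Bin Qubit Analyzer (UTBA), which measures them in any basis, and used it to violate the Clauser-Horne-Shimony-Holt (CHSH) inequality over a 12.4 km link. Their analyzer performs the chosen measurement only in the middle one of three time slots. Keeping that slot alone discards three quarters of the pairs, and this kind of postselection opens a loophole [5]. The established remedies are a fast switch synchronized to the source [6–8], or interferometers that extend from the source to both parties [9,10]. Passive receivers have also been studied for higher-dimensional states [11–13]. The closest work to ours is that of Holzäpfel *et al.* [11], who optimized a single qutrit projection and bounded its efficiency using unitarity and time-translation symmetry.

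In this article, we find the optimal dependence of a passive qubit analyzer on its delay. Consider a basis at polar angle $2\theta$. Let $\varepsilon_D(\theta)$ be the smallest inconclusive fraction of an error-free analyzer whose paths differ by at most $D$ bins. We prove that

$$
\varepsilon_D(\theta)=\Theta(\tan^D\theta)\quad(0<\theta<\pi/4),\qquad \varepsilon_D(\pi/4)=\frac1{D+1}. \tag{1}
$$

Here $\Theta$ denotes upper and lower bounds with positive constants independent of $D$. Next, let $S_D$ be the largest CHSH value that passive analyzers of delay $D$ can extract from the state of Ref. [4] when every time slot is kept. We prove that

$$
2\sqrt2-S_D=\Theta(r_*^D),\qquad r_*=\tan(3\pi/16)\approx0.668. \tag{2}
$$

These results matter for two reasons. First, off the equator, a static device reaches an inconclusive fraction $\varepsilon$ with $O(\log(1/\varepsilon))$ delay stages. Second, the nonequatorial bases made accessible in Ref. [4] turn out to be exponentially better for a passive Bell test than the usual ones. To our knowledge, neither exponential law has been reported before.

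We first describe the analyzers. The states $|e\rangle$ and $|\ell\rangle$ are identical, nonoverlapping pulses in one input mode, separated by $\tau$. A static network sends a pulse to port $k$ with delay $t\tau$ and amplitude $h_t(k)$, where $h_t=0$ unless $0\le t\le D$. Loss channels are counted as ports, which can only help the measurement. With $H(z)=\sum_th_tz^t$, energy conservation at every frequency means $\|H(z)\|=1$ for $|z|=1$. Equivalently,

$$
R(L):=\sum_t\langle h_t,h_{t+L}\rangle=\delta_{L,0}. \tag{3}
$$

The ports thus carry a complementary set of sequences [14].

Conversely, every solution of Eq. (3) can be built, by the standard lattice factorization [15]. Indeed, $h_0\perp h_D$. If $\Pi$ projects onto $h_D$, then $(1-\Pi+z^{-1}\Pi)H$ is a unit-norm polynomial of lower degree. By induction, $H$ is produced by at most $D$ stages of the form $1-\Pi+z\Pi$, each of which delays one mode by $\tau$. For two modes, a stage is the polarizing interferometer of Ref. [4] placed between wave plates.

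The input $\alpha|e\rangle+\beta|\ell\rangle$ reaches port $k$ in slot $t$ with amplitude $\alpha h_t(k)+\beta h_{t-1}(k)$. The azimuth $\phi$ of the basis can be absorbed by $h_t\to e^{it\phi}h_t$, and the polar basis needs no interferometer. We therefore take

$$
|+\rangle=c|e\rangle+s|\ell\rangle,\qquad |-\rangle=-s|e\rangle+c|\ell\rangle,
$$

with $c=\cos\theta$, $s=\sin\theta$, $r=\tan\theta$ and $0<\theta\le\pi/4$. In a given port these states have the amplitudes

$$
p_t=ch_t+sh_{t-1},\qquad q_t=-sh_t+ch_{t-1}. \tag{4}
$$

A click identifies $|+\rangle$ if $h_t=h_{t-1}/r$, and it identifies $|-\rangle$ if $h_t=-rh_{t-1}$.

The result is assigned from the port and the slot, possibly at random. An analyzer is *error-free* if its three results have the operators $(1-\varepsilon)|\pm\rangle\langle\pm|$ and $\varepsilon\mathbb 1$. We also consider analyzers that always answer $+$ or $-$. Their error probability $P$ is averaged over the inputs $|\pm\rangle$, and its infimum is $P_D(\theta)$. Replacing inconclusive results by coin flips shows that $2P_D\le\varepsilon_D$.

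We now bound the performance of every analyzer. Put $\delta_t=\min(|p_t|,|q_t|)$, so that $2P\ge\sum_{k,t}\delta_t^2$. Fix $0<\theta_0\le\theta$ with $\theta_0<\pi/4$, and let $s_0=\sin\theta_0$ and $r_0=\tan\theta_0$. Whichever amplitude in Eq. (4) is the smaller one,

$$
|h_t|\le\frac{|h_{t-1}|}{r_0}+\frac{\delta_t}{s_0},\qquad |h_{t-1}|\le\frac{|h_t|}{r_0}+\frac{\delta_t}{s_0}.
$$

For $t\le D/2$, we iterate the first inequality from $h_{-1}=0$ and apply the Cauchy-Schwarz inequality:

$$
|h_t|^2\le\frac{r_0^{-2t}}{s_0^2(1-r_0^2)}\sum_{j\le D/2}\delta_j^2 .
$$

For $t>D/2$, we iterate the second from $h_{D+1}=0$. This gives the same estimate with $D-t$ in place of $t$ and with the sum over $j>D/2$. Summing over slots and ports, and using $R(0)=1$, we obtain

$$
\varepsilon_D(\theta)\ge2P_D(\theta)\ge s_0^2(1-r_0^2)^2\,r_0^D. \tag{5}
$$

The choice $\theta_0=\theta$ proves the exponential lower bound in Eq. (1).

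On the equator, both optima can be found exactly:

$$
\varepsilon_D(\pi/4)=\frac1{D+1},\qquad 1-2P_D(\pi/4)=\cos\frac{\pi}{D+2}. \tag{6}
$$

Here a conclusive slot requires $|h_t|=|h_{t-1}|$. In each port, take a maximal run of consecutive amplitudes of the largest modulus. The two slots at its boundaries are inconclusive. Together they contribute at least $\max_t|h_t|^2\ge\sum_t|h_t|^2/(D+1)$ to $\varepsilon$, so $\varepsilon\ge1/(D+1)$. Equation (4) also gives $1-2P\le\sum_{k,t}|h_t||h_{t-1}|$. This is at most half the largest eigenvalue of a path graph with $D+1$ vertices, which is the stated cosine.

For equality, label the ports by sign strings $\xi\in\{\pm1\}^{D+1}$ and set $h_t(\xi)\propto\xi_tw_t$. The vectors $h_t$ are orthogonal, so Eq. (3) holds after normalization. Report $\xi_t\xi_{t-1}$ in slots $1,\dots,D$. Constant $w_t$ attains the first bound. The choice $w_t=\sin[\pi(t+1)/(D+2)]$, with coin flips in the outer slots, measures the observable $\cos[\pi/(D+2)]\,\sigma_x$ and attains the second. Such flat and sine profiles are familiar from measurements with bounded reference frames [16] and from phase estimation [17].

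Both impossibility arguments use only $R(0)=1$. They therefore cover arbitrary path delays in $[0,D\tau]$ as well: one applies them to the output field sampled at times $t_0+t\tau$ and integrates over $t_0$.

We next construct two analyzers that attain the rate of Eq. (5). The first has two detectors, always answers, and works for $r^2\le1/2$. Put

$$
b=\sqrt{1-2r^2},\qquad N=1+b^2=2(1-r^2),\qquad Q(z)=(1-r/z)(1+rz),
$$

and consider the response of infinite duration

$$
H_\infty=\Big(\frac bQ,\ \frac1Q-1\Big),\qquad
\frac{1+r^2}{Q}=\sum_{t\le0}r^{-t}z^t+\sum_{t>0}(-r)^tz^t. \tag{7}
$$

On the unit circle $2\,\mathrm{Re}\,Q=N$, which gives $\|H_\infty\|=1$. The amplitudes in the two ports are proportional to

$$
(\dots,r^2,r,1,-r,r^2,\dots)\quad\text{and}\quad(\dots,r^2,r,-r^2,-r,r^2,\dots).
$$

Every consecutive ratio is $1/r$ or $-r$, so every click is conclusive. The result is $+$ for $t\le0$ and $-$ for $t\ge1$, except that slots $0$ and $1$ exchange roles in the second port.

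We keep these detectors and this rule, and replace $H_\infty$ by a finite response. In the orthonormal basis $(b,1)/\sqrt N$, $(1,-b)/\sqrt N$, we have $H_\infty=(F,b)/\sqrt N$, where $F=N/Q-1$ has unit modulus. For odd $m$, write $z=e^{i\omega}$ and $\tan(\gamma/2)=r^m$. In the same basis, define

$$
G=\frac{(1-r^mz^{-m})(1+r^mz^m)}{1+r^{2m}}=\cos\gamma+i\sin\gamma\sin m\omega,
$$

$$
H=\frac1{\sqrt N}\big(GF,\ b+i\sin\gamma\cos m\omega\big). \tag{8}
$$

Then $\|H\|=1$. Because $m$ is odd, $Q$ divides $G$, so $H$ contains only the powers $z^{-m},\dots,z^m$. Up to an overall delay, it is a cascade of $D=2m$ polarizing interferometers.

At every frequency,

$$
\mathrm{Re}\langle H_\infty,H\rangle=1-\frac{1-\cos\gamma}{N}\ge1-\frac{r^D}{1-r^2}.
$$

The same bound holds for the overlap of the ideal and actual output states of either input $|\pm\rangle$. The ideal output lies entirely on correctly labeled outcomes, so the probability of a correct answer is at least the squared overlap. Hence

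$$
P\le\frac{2r^D}{1-r^2},\qquad D=2,6,10,\dots \tag{9}
$$

The second analyzer uses more detectors, but it is strictly error-free and works for every $r<1$. Call a *block* a finite or semi-infinite, square-summable list of real vectors in which, coordinate by coordinate, each entry is the preceding one times $1/r$ or $-r$. Its autocorrelation $R$ is the sum in Eq. (3).

Suppose a block has $D+1$ vectors, that $R(L)=0$ for all $L\ge1$, and that both end vectors have norm $\nu$. After normalization it is an analyzer whose slots $1,\dots,D$ are all conclusive. The two outer slots contribute $\varepsilon|e\rangle\langle e|+\varepsilon|\ell\rangle\langle\ell|$, so the analyzer is error-free with

$$
\varepsilon=\nu^2/R(0). \tag{10}
$$

We therefore need a block that rises and falls at essentially the maximal rate while all its correlations cancel.

Let $\kappa=\sin2\theta=2r/(1+r^2)$. The construction rests on the inequality $\kappa>r$, which holds only off the equator. For a finite block $Y=(y_1,\dots,y_n)$, define its *end overlap* $V(Y)=\sum_k|y_1(k)y_n(k)|$. We use four operations.

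(i) *Sum.* Blocks of equal length can be multiplied by square roots of weights and placed in separate coordinates. Both $R$ and $V$ add with these weights.

(ii) *Mirror.* Reversing a block $X$ and alternating its signs gives a block $\bar X$, since a ratio $\chi$ becomes $-1/\chi$. Its autocorrelation is $(-1)^LR_X(L)$.

(iii) *Join.* Suppose $X$ ends with $x$, $Y$ begins with $y$, and $\|x\|=\|y\|=\nu>0$. Let $g=(s,c)$ and $f=(c,-s)$. Define $X\star Y$ as the vectors $X_t\otimes g\otimes y/\nu$ followed by the vectors $(x/\nu)\otimes f\otimes Y_t$. The ratios at the junction are $1/r$ and $-r$, so this is a block. Norms are preserved, and $f\perp g$ gives $R_{X\star Y}=R_X+R_Y$.

(iv) *Wrap.* Suppose $Y$ has $n$ vectors, both ends have norm $\nu$, and $|\lambda|\le r^2V(Y)$. Then there is a block $Y[\lambda]$ of $n+2$ vectors, with end norms $\nu$ and unchanged inner norms, such that

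$$
R_{Y[\lambda]}(L)=R_Y(L)+\lambda\,\delta_{L,n+1}\qquad(L\ge1). \tag{11}
$$

To prove (iv), let $\chi,\chi'$ be independent variables, each equal to $1/r$ with probability $s^2$ and to $-r$ with probability $c^2$. They have mean zero and mean square one. Write $\lambda=\mu r^2V(Y)$ with $|\mu|\le1$. To each triple $(k,\chi,\chi')$ assign a coordinate carrying the sequence

$$
y_1(k),\ \chi y_1(k),\ \dots,\ \chi y_n(k),\ \chi\chi'y_n(k),
$$

with the nonnegative weight

$$
\Pr(\chi)\Pr(\chi')\Big[1+\mu r^2\frac{\chi'}{\chi}\,\mathrm{sgn}\big(y_1(k)y_n(k)\big)\Big].
$$

The first term in the bracket reproduces all inner products within $Y$. It also makes the two new vectors orthogonal to each other and to the rest, with norm $\nu$. The second term contributes nothing to an inner product that does not involve the first vector, because $\chi$ has mean zero. It contributes nothing to one that does not involve the last vector, because $\chi'$ has mean zero. To the product of the first and last vectors it contributes $\mu r^2V(Y)=\lambda$. This proves Eq. (11).

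Joining $n$ copies of the one-term block $(1)$ gives a block $I_n$ of orthonormal vectors, with $V(I_n)=\kappa^{n-1}$. For $L\ge2$ and $|\lambda|\le r^2\kappa^{L-2}$, put $J_L(\lambda)=I_{L-1}[\lambda]$. This block has $L+1$ unit vectors, and its only correlation at positive lag is $R(L)=\lambda$.

We first use these operations to build a rising tail. Fix an integer $n>1/(1-r^2)$ and consider two scalar blocks on $t\le n$. One is $r^{-t}$. The other equals $r^{-t}$ for $t\le0$ and $-r^{2-t}$ for $1\le t\le n$. For $L\ge n$, each satisfies $R(L)=r^L\sum_th_tr^{-t}$. The sum is positive for the first block. For the second it is at most $1/(1-r^2)-n<0$. A suitably weighted sum of the two therefore has $R(L)=0$ for all $L\ge n$.

Normalize its last vector, and join finitely many blocks $J_L$ on its right to cancel the lags $2\le L<n$. The result $X$ has $R_X(L)=0$ for every $L\ge2$. Number its vectors from the right as $x_1,x_2,\dots$, and put $\nu_j=\|x_j\|$ and $\nu_0=1$. Then $\nu_1=1$, and $0<\nu_j\le Mr^j$ for some $M\ge1$ depending only on $r$.

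Let $X_j$ consist of the last $j$ vectors of $X$, and let $\rho_j$ be its autocorrelation, with $X_0$ empty. For $L\ge2$, we have $\rho_j(L)=0$ if $j\le L$. Otherwise,

$$
|\rho_j(L)|=\Big|\sum_{i>j}\langle x_i,x_{i-L}\rangle\Big|\le\frac{M^2r^{2j-L}}{1-r^2}.
$$

It follows that $\sum_j|\rho_j(L)|\le M^2r^L/(1-r^2)^2$. For a positive integer $m$ and $L\ge1$, define

$$
T(L)=[1+(-1)^L]\sum_{j=0}^{m-1}\big[\rho_j(L)+\nu_j^2\rho_{m-j}(L)\big].
$$

This will be the total correlation produced by the truncated tails. It vanishes for odd $L$ and for $L\ge m$, and

$$
|T(L)|\le\Gamma r^L,\qquad \Gamma=\frac{2M^2(1+M^2)}{(1-r^2)^2}. \tag{12}
$$

The constant $\Gamma$ does not depend on $m$. Since $\kappa>r$, we can fix an even $W\ge2$ with $(\kappa/r)^W\ge2\Gamma$, and then take any $m\ge W\Gamma$.

The lags up to $W$ are canceled by a central block $C$. It is the sum of $I_{W+1}$, with weight $1/2$, and of the blocks $J_L(-WT(L)/m)$ for $L=2,4,\dots,W$, with weight $1/W$ each. The latter exist by Eq. (12), and we extend them to length $W+1$ by joining one-term blocks. Thus $C$ consists of unit vectors and satisfies

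$$
R_C(L)=-T(L)/m\quad(1\le L\le W),\qquad V(C)\ge\kappa^W/2 .
$$

Each longer even lag $L_j=W+2+2j$, for $0\le j<m$, is canceled by one wrap. The block $Y_j=X_j\star C\star\bar X_j$ has $L_j-1$ vectors and end norms $\nu_j$. Joining tensors all vectors of $C$ with the same unit vectors, which preserves their end overlap. Each of the $2j$ further steps outward multiplies the modulus of a coordinate by at least $r$. Therefore

$$
r^2V(Y_j)\ge\tfrac12r^{2j+2}\kappa^W\ge\Gamma r^{L_j}\ge|T(L_j)|,
$$

and we may form

$$
Z_j=(\nu_jX_{m-j})\star Y_j[-T(L_j)]\star(\nu_j\bar X_{m-j}).
$$

Every $Z_j$ has $2m+W+3$ vectors. For $L\ge1$, their sum with unit weights has

$$
R(L)=T(L)+mR_C(L)-\sum_{j=0}^{m-1}T(L_j)\,\delta_{L,L_j}=0 .
$$

Moreover $R(0)\ge m$, and both ends have squared norm $\sum_j\nu_j^2\nu_{m-j}^2\le mM^4r^{2m}$. With $D=2m+W+2$, Eq. (10) gives

$$
\varepsilon_D\le M^4r^{D-W-2}. \tag{13}
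$$

Since $\varepsilon_D$ is nonincreasing in $D$, enlarging the constant covers all other delays. This completes the proof of Eq. (1).

At most $D+3$ detectors are needed. Each port contributes additively to $R(0),\dots,R(D)$ and to the two squared end norms. By Carathéodory's theorem for cones, $D+3$ reweighted ports reproduce these $D+3$ numbers.

We now turn to the Bell test with the state $(|ee\rangle+|\ell\ell\rangle)/\sqrt2$. Each party chooses one of two analyzers and assigns $\pm1$ to every port and slot. No slot is discarded, so local models obey

$$
S=E_{11}+E_{12}+E_{21}-E_{22}\le2 .
$$

The observables $A_i,B_j$ have spectra in $[-1,1]$, and $E_{ij}=\frac12\mathrm{tr}(A_iB_j^{T})$. Transposition preserves the polar angle, so we absorb it into $B_j$. Then $E_{ij}=(A_i,B_j)$, where $(A,B)=\frac12\mathrm{tr}AB$, with norm $|A|$.

Leaving the equator already helps when $D=1$. If the early and late slots of an ideal UTBA are counted as $+1$ and $-1$, its observable is $(\sigma_z+\mathbf n\cdot\boldsymbol\sigma)/2$. Take $\mathbf n=\hat z$ for both first settings. For the second settings, tilt $\mathbf n$ in the $xz$ plane by $\pi/3$ for Alice and by $-\pi/3$ for Bob. This gives $S=1+\frac34+\frac34-\frac38=\frac{17}8>2$.

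To attain Eq. (2), choose ideal observables $A_1^0,A_2^0,B_1^0,B_2^0$ in the $xz$ plane, at angles $\pi/8$, $5\pi/8$, $3\pi/8$ and $-\pi/8$ from $\hat z$. Two of these bases have $\theta=\pi/16$ and two have $\theta=3\pi/16$. Since $r_*^2<1/2$, the two-detector analyzer applies to all four.

An observable with error probability $P$ satisfies $(A-A^0,A^0)=-2P$ and $|A-A^0|^2\le4P$. Let $\Sigma$ be the sum of the four error probabilities, and expand $S$ about the ideal observables. We have $B_1^0\pm B_2^0=\sqrt2A^0_{1,2}$, and likewise with the parties exchanged, so the linear terms total $-2\sqrt2\,\Sigma$. The matrix of CHSH signs has norm $\sqrt2$, so the quadratic term has modulus at most $2\sqrt2\,\Sigma$. Finally, Eq. (9) gives $\Sigma\le8r_*^D$. Therefore

$$
S_D\ge2\sqrt2\,(1-16r_*^D),\qquad D=2,6,10,\dots \tag{14}
$$

Monotonicity extends the rate to all $D$.

No other choice of analyzers or bases improves this rate. Put $\Delta=2\sqrt2-S$ and $U_{1,2}=(B_1\pm B_2)/\sqrt2$. The usual sum-of-squares form of Tsirelson's bound [18] reads

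$$
\sqrt2\,\Delta=\sum_i(1-|A_i|^2)+\sum_j(1-|B_j|^2)+\sum_i|A_i-U_i|^2 .
$$

Suppose $\Delta$ is small; all constants below are absolute. Every term on the right is nonnegative, so each observable has norm $1-O(\Delta)$, and $A_i=U_i+O(\sqrt\Delta)$. Evaluating $|U_1|^2$ then gives $(B_1,B_2)=O(\sqrt\Delta)$. In particular, $|E_{ij}|=1/\sqrt2+O(\sqrt\Delta)$.

Write any of the four observables as $v_0\mathbb 1+\mathbf v\cdot\boldsymbol\sigma$. From $|v_0|+|\mathbf v|\le1$ we get $2|v_0||\mathbf v|\le1-v_0^2-|\mathbf v|^2=O(\Delta)$. Each observable is thus within $O(\Delta)$ either of $\pm\mathbb 1$ or of a traceless one. The first possibility would put its correlators near $0$ or $\pm1$, so it is excluded. Hence all four Bloch vectors have length $1-O(\Delta)$, and they lie within $O(\sqrt\Delta)$ of four coplanar lines spaced by $\pi/4$.

The plane of these lines contains an equatorial direction, and one of the lines is within $\pi/8$ of that direction. The corresponding Bloch vector therefore defines a basis with $\theta\ge3\pi/16-O(\sqrt\Delta)$. That basis is measured with error probability $(1-|\mathbf v|)/2=O(\Delta)$. Equation (5) now yields

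$$
\Delta\ge c_1\big(r_*-c_2\sqrt\Delta\big)^D
$$

for positive constants $c_1,c_2$. If $\Delta\le r_*^D$ and $D$ is large, the right side is at least $c_1r_*^D/2$, because $Dr_*^{D/2}\to0$. So $\Delta\ge\min(1,c_1/2)\,r_*^D$ for large $D$. Monotonicity handles the remaining delays, and Eq. (2) follows.

For comparison, suppose all four observables are combinations of $\sigma_x$ and $\sigma_y$. By Eq. (6), each has norm at most $\cos[\pi/(D+2)]$, and this norm is attainable at every azimuth. The equatorial optimum is therefore exactly

$$
S_D^{\rm eq}=2\sqrt2\cos^2\frac{\pi}{D+2}. \tag{15}
$$

Table I compares Eqs. (14) and (15). A relative deficit of $10^{-4}$ requires $D\ge313$ on the equator, whereas $D=30$ suffices with the tilted bases. At the bin separation of 1.4 ns used in Ref. [4], the 32 output slots of the latter design fit within that experiment's 50 ns repetition period.

**Table I.** Relative deficit $1-S/(2\sqrt2)$ without postselection, evaluated from the closed formulas.

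| $D$ | Equatorial bases, exact optimum | Tilted bases, two detectors per party |
|---|---|---|
| 14 | $3.8\times10^{-2}$ | $\le5.7\times10^{-2}$ |
| 18 | $2.4\times10^{-2}$ | $\le1.2\times10^{-2}$ |
| 22 | $1.7\times10^{-2}$ | $\le2.3\times10^{-3}$ |
| 30 | $9.6\times10^{-3}$ | $\le9.0\times10^{-5}$ |

These are theoretical results for ideal components. Each real stage adds loss and phase noise, which will limit the useful $D$, and we do not claim an advantage over an ideal active switch. The constant in Eq. (13) is not optimized and diverges as the basis approaches the equator. Closing the detection and locality loopholes would still require efficient photon collection and a fast choice of setting between trials.

In conclusion, the inconclusive fraction of the best passive time-bin qubit analyzer falls from one half to $\Theta(\tan^D\theta)$ off the equator, and only to $1/(D+1)$ on it. A time-bin Bell test with static optics and no postselection can therefore approach Tsirelson's bound exponentially fast, and $\tan(3\pi/16)$ per delay stage is the optimal rate.

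---

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[3] J. Brendel, N. Gisin, W. Tittel, and H. Zbinden, Phys. Rev. Lett. **82**, 2594 (1999).

[4] F. Bussières, J. A. Slater, J. Jin, N. Godbout, and W. Tittel, arXiv:1003.0432.

[5] S. Aerts, P. Kwiat, J.-Å. Larsson, and M. Żukowski, Phys. Rev. Lett. **83**, 2872 (1999).

[6] F. Vedovato *et al.*, Phys. Rev. Lett. **121**, 190401 (2018).

[7] A. Bernardi *et al.*, arXiv:2604.16695.

[8] K. Vijayadharan *et al.*, arXiv:2608.28190.

[9] A. Cabello, A. Rossi, G. Vallone, F. De Martini, and P. Mataloni, Phys. Rev. Lett. **102**, 040401 (2009).

[10] F. B. L. Santagiustina *et al.*, arXiv:2302.06522.

[11] A. Holzäpfel, A. Ortu, and M. Afzelius, arXiv:2203.16975.

[12] A. Widomski, M. Ogrodnik, and M. Karpiński, arXiv:2308.05523.

[13] D. Danese, V. Srivastav, W. McCutcheon, S. Leedumrongwatthanakun, and M. Malik, arXiv:2601.14565.

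[14] M. J. E. Golay, IRE Trans. Inf. Theory **7**, 82 (1961); C.-C. Tseng and C. L. Liu, IEEE Trans. Inf. Theory **18**, 644 (1972).

[15] P. P. Vaidyanathan, *Multirate Systems and Filter Banks* (Prentice Hall, 1993); K. Jinguji and M. Kawachi, J. Lightwave Technol. **13**, 73 (1995).

[16] M. Ahmadi, D. Jennings, and T. Rudolph, New J. Phys. **15**, 013057 (2013).

[17] D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).

[18] B. S. Cirel'son, Lett. Math. Phys. **4**, 93 (1980).
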